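\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{frontmatter}

\title{Fragility without Isostaticity in Jammed Sphere Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rigid frictionless spheres jammed in a periodic cell. Such
packings are thought to be fragile because, for generic radii, they should be
isostatic. We prove that the fragility is real: in any dimension, for any
radii and almost every cell, a packing supports at most one stress tensor and
its multiples. Generic isostaticity, however, is false in three dimensions.
For an open set of radii and cells we construct jammed packings with an
extensive number of redundant contacts and mean coordination above $6.1$.
The redundancy comes from a hidden inversion symmetry, which also lets $14$
spheres of generic radii make $37$ contacts. This disproves the isostatic
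conjecture and the genericity conjecture for sphere packings.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the link between two properties of jammed matter.
Cates, Wittmer, Bouchaud and Claudin \cite{cwbc} called a material
``fragile'' if some infinitesimal changes of load force it to rearrange.
They exhibited this behaviour in idealized arrays of force chains, and argued
qualitatively that it is a generic outcome of jamming. The second property is
isostaticity: the force-bearing skeleton has just enough contacts to be rigid,
so that its mean coordination is $z=2d$ in $d$ dimensions. Moukarzel
\cite{moukarzel} had argued that polydisperse rigid spheres are always
isostatic (see also Roux \cite{roux}), and Ref.~\cite{cwbc} asked whether his
argument could be made rigorous.

For disks it can. Connelly, Gortler, Solomonides and Yampolskaya \cite{cgsy}
proved this ``isostatic conjecture'' for generic radii in a generic periodic
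cell. Connelly, Gortler and Theran \cite{cgt} showed that finite disk packings
with generic radii carry no self-stress. Both proofs are strictly planar.
In three dimensions, the genericity conjecture of Ozkan et al.\ \cite{ozkan}
asserts that $n$ spheres with algebraically independent radii carry no
self-stress, and so have at most $3n-6$ contacts. Dewar \cite{dewar} proved it
when two of the spheres touch each other and all the rest. To our knowledge,
both conjectures have remained open for $d=3$.

We show first that packings in a generic cell are fragile in every dimension,
by an argument that does not count contacts (Theorem~\ref{fragile}). We then
find a cluster of twelve spheres that has a redundant contact for an open set
of radii, which disproves the genericity conjecture
(Theorem~\ref{finite}). Finally we build a finite density of these clusters
into a jammed packing, which disproves the isostatic conjecture
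(Theorem~\ref{hyper}). Fragility therefore survives in skeletons that are
not isostatic.

\section{Jamming of Hard Spheres: The Model}

Take $N$ spheres with centres $p_i$ and radii $sr_i$ in a periodic cell with
edge matrix $L$ and volume $V$. The vector $r$ fixes the size distribution,
and the scale $s$ can be increased until the system jams. A pair $c$, made of
grain $i$ and a periodic image of grain $j$, has branch vector $\ell_c$ and gap
\[
g_c=|\ell_c|-s(r_i+r_j)\ge0 .
\]
It is a contact if $g_c=0$. We write
$\Delta_c u=\ell_c\cdot(u_j-u_i)/|\ell_c|$ for the first-order change of the
gap under displacements $u$.

A \emph{force state}, or self-stress, is a set of normal contact forces $f_c$
that balance on every grain. Equivalently, $\sum_c f_c\Delta_cu=0$ for all
$u$. Compression is positive, but both signs are allowed unless we say
otherwise. We often use the force per unit length $\omega_c=f_c/|\ell_c|$, so
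that a grain at $y$ exerts the force $\omega\,(x-y)$ on a grain at $x$.
Each force state has a pressure tensor and a load on each grain,
\[
\Pi=\frac1V\sum_c\omega_c\,\ell_c\otimes\ell_c,\qquad
P_i=\sum_{c\ni i}f_c ,
\]
where a contact of a grain with its own image counts twice in $P_i$. These
obey $V\,{\rm tr}\,\Pi=s\sum_iP_ir_i$. If the centres and radii are varied
and the cell is strained by $\delta L=EL$, force balance gives the virtual
work identity
\begin{equation}
\sum_cf_c\,\delta g_c=V\,\Pi:E-\sum_iP_i\,\delta(sr_i).
\label{work}
\end{equation}

A packing is (collectively) \emph{jammed} if the only $u$ with
$\Delta_cu\ge0$ at all contacts are uniform translations
\cite{connelly,ts}. By Eq.~(\ref{work}), it is enough to have a strictly
positive force state together with \emph{rigidity}, meaning that only
translations give $\Delta_cu=0$ at all contacts. A rigid packing with $M$
contacts has $M-d(N-1)$ independent force states. A jammed packing is
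\emph{isostatic} if it has only one, so that $M=3N-2$ for $d=3$. Grains
without contacts are left out of this count.

We shall use one elementary fact \cite{connelly} repeatedly. If a branch
vector varies as $\ell+t\ell'$ with $\ell\cdot\ell'\ge0$, then for $t>0$
\begin{equation}
|\ell+t\ell'|^2=|\ell|^2+2t\,\ell\cdot\ell'+t^2|\ell'|^2\ge|\ell|^2 ,
\label{convex}
\end{equation}
with strict inequality unless $\ell'=0$.

\section{Generic Cells and Fragile Matter}

For a given arrangement of rigid grains, the loads that can be supported are
the tensors $\Pi$ of its nonnegative force states. In almost every cell there
are as few of these as there could be.

\begin{thm}\label{fragile}
Fix $d\ge2$ and $N$.

(a) For every $r$ there is an open set of cells, of full measure, with the
following property. In any packing with such a cell and with radii
proportional to $r$, the tensors $\Pi$ of all force states are multiples of a
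single tensor.

(b) For an open set of pairs $(r,L)$, of full measure, the same holds for the
whole list $(\Pi,P_1,\dots,P_N)$.
\end{thm}

\begin{pf}
We prove (b). For (a), hold $r$ fixed throughout.

Fix a finite list $G$ of contacts. The points $(p,s,r,L)$ with $g_c=0$ for all
$c\in G$ form a semi-algebraic set, which is a finite union of smooth
semi-algebraic manifolds. Project each manifold onto $(r,L)$. The
semi-algebraic Sard theorem \cite[Theorem 9.6.2]{bcr} says that the critical
values form a semi-algebraic set of lower dimension than the target. The
closure of this set therefore has measure zero.

Place the centres in one fundamental cell. No grain overlaps its own images,
so the radii are bounded in terms of $L$. Hence only finitely many lists $G$
occur as $L$ ranges over a compact set of invertible matrices. It follows that
the pairs $(r,L)$ which are regular values for all the lists that occur
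contain an open set of full measure.

Consider a packing at such a pair. Every variation $(\delta r,E)$ can be
accompanied by some $(\delta p,\delta s)$ for which $\delta g_c=0$ at all
contacts. For any force state, Eq.~(\ref{work}) then reads
\[
V\,\Pi:E-s\sum_iP_i\,\delta r_i=\frac{\delta s}{s}\,V\,{\rm tr}\,\Pi .
\]
If ${\rm tr}\,\Pi=0$, the left side vanishes for all $E$ and $\delta r$, so
$\Pi=0$ and every $P_i=0$. Thus the linear map $f\mapsto(\Pi,P)$ vanishes on
the kernel of one linear functional, and has rank at most one. \qed
\end{pf}

We call the cells in (a) \emph{generic}. In a generic cell, a jammed packing
has fixed principal axes and fixed stress ratios. Its load can be scaled up or
down, but every other increment is incompatible in the sense of
Ref.~\cite{cwbc}. This holds even for equal spheres.

Incompatible loads also cause finite rearrangements. Say that a packing is
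\emph{locked} against a symmetric pressure tensor $\Sigma$ if every nonzero
symmetric strain $E$ that its grains can follow costs work, $\Sigma:E>0$.

\begin{cor}\label{yield}
No packing in a generic cell is locked against any $\Sigma$. If the packing is
jammed and $\Sigma$ is not a multiple of its pressure tensor, it can follow a
strain with $\Sigma:E<0$ over a finite distance.
\end{cor}

\begin{pf}
Let $E$ be symmetric and orthogonal to all the tensors $\Pi$. The vector with
components $\ell_c\cdot E\ell_c/|\ell_c|$ is then orthogonal to every force
state, so it equals $-\Delta_cu$ for some $u$. Move the centres to
$p_i+t(Ep_i+u_i)$ and the cell to $(1+tE)L$. By Eq.~(\ref{convex}), no overlap
appears over a finite interval of $t$. Theorem~\ref{fragile} leaves a subspace
of such strains of codimension at most one. It contains a nonzero $E$ with
$\Sigma:E\le0$, and one with $\Sigma:E<0$ unless $\Sigma$ is a multiple of
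$\Pi$. \qed
\end{pf}

Because the generic cells form an open set, the cell must change by a finite
amount before the same grains can lock in any arrangement. A sample that has
locked under stress control has thereby found an exceptional cell. Such samples
can have finite stability intervals, as seen by Combe and Roux \cite{combe}.
Dagois-Bohy et al.\ \cite{dagois} found the related shear instability of
fixed-cell packings numerically.

For a packing known to be isostatic, Theorem~\ref{fragile} is immediate. Our
use of Sard's theorem follows Ref.~\cite{cgt}, but we need no information about
the smoothness or dimension of the set of packings. The price is that the
theorem permits \emph{hidden} force states, with $\Pi=0$ and all $P_i=0$.
In the plane such states are excluded by Cauchy's sign-counting argument
\cite{cgt}. We now show that in space they occur.

\section{A Cluster with a Hidden Force State}

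From here on $d=3$, and a grain and its centre share a name. The triple
$(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. Decimals are rounded
values of the closed expressions given.

Let $A_1,A_2,A_3$ be mutually touching unit spheres in the horizontal plane,
with $A_1+A_2+A_3=0$. Then $|A_i|^2=4/3$ and $A_i\cdot A_j=-2/3$. Set
\[
\lambda=\frac1{20},\qquad \xi=\frac{213}{1000},\qquad
\rho=\frac{1+\lambda}{6}-\frac\xi3=0.104,
\]
\[
h=\Big(\rho^2+\frac{\lambda-\xi^2}{3}\Big)^{1/2}=0.11117 .
\]
In the window between the $A_i$ we place nine smaller spheres:
\[
a_i=\lambda A_i\quad(\mbox{radius }\lambda),\qquad
b_k^\pm=-\frac\xi2A_k\pm h\hat z\quad(\mbox{radius }\rho).
\]
The $a_i$ touch one another. From $|b_k^\pm|^2=\rho^2+\lambda/3$ we find
\[
|b_k^\pm-A_i|^2=(\rho+1)^2,\qquad |b_k^\pm-a_i|^2=(\rho+\lambda)^2 ,
\]
and likewise with $j$ in place of $i$. So $b_k^\pm$ touches
$A_i,A_j,a_i,a_j$, and we have $3+3+24=30$ contacts.

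There are no other contacts and no overlaps. The gap between $A_i$ and $a_i$ is
$2(1-\lambda)/\sqrt3-1-\lambda=0.047$. That between $b_i^\pm$ and $b_j^\pm$ is
$\xi-2\rho=0.005$, and that between $b_k^+$ and $b_k^-$ is
$2(h-\rho)=0.014$. Every remaining pair is farther apart than a listed or
touching pair with the same radii. We call these twelve spheres the
\emph{cluster}.

\begin{lem}\label{psi}
Up to scale, the cluster has exactly one force state $\psi$. It vanishes on the
two triangles $A_1A_2A_3$ and $a_1a_2a_3$, and takes both signs elsewhere.
\end{lem}

\begin{pf}
The neighbours of $b_k^\pm$ form a trapezium, and $b_k^\pm$ lies off its plane.
Balance at $b_k^\pm$ therefore requires its four coefficients to form an affine
dependence of the corners:
\begin{equation}
\omega=t_k^\pm\,(\lambda,-\lambda,-1,1)\quad\mbox{on}\quad(A_i,A_j,a_i,a_j).
\label{trapezium}
\end{equation}
Take $t_k^\pm=\pm1$. The pair $b_k^\pm$ then exerts $-2\lambda h\hat z$ on
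$A_i$ and $2h\hat z$ on $a_i$, and the pair $b_j^\pm$ exerts the opposite
forces. This defines $\psi$.

In a general force state, $b_k^\pm$ exerts on the triangle $A_1A_2A_3$ a
resultant $\lambda t_k^\pm(A_i-A_j)$, acting through $b_k^\pm$. The total force
on the triangle vanishes, so $S=t_k^++t_k^-$ is independent of $k$. The total
torque about the vertical axis is $S$ times a number which is nonzero because
$\xi\neq0$. Hence $S=0$. Vertical balance at $A_i$ now gives $t_k^+=t_j^+$.
After subtracting a multiple of $\psi$, we are left with forces on two separate
triangles, and these must vanish. \qed
\end{pf}

Moukarzel \cite{moukarzel} observed that a bounded overconstrained cluster can
persist in rigid matter only if its contact lengths have no mismatch. He
expected any random polydispersity to create one. In our cluster it does not.
The reason is that the $a_i$ are the images of the $A_i$ under inversion in a
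sphere, and every $b_k^\pm$ is its own image. Inversion preserves tangency but
changes radii, so this symmetry can adapt to arbitrary small changes of all
twelve radii. (Inversion is a classical tool in tangency problems, and was used
for generic radii in Ref.~\cite{dewar}.)

\begin{lem}\label{identity}
On a neighbourhood of the cluster, in the $48$-dimensional space of its centres
and radii, the thirty gaps obey an identity
\begin{equation}
\sum_c\Psi_c\,g_c=0 .
\label{id}
\end{equation}
The coefficients $\Psi_c$ are smooth and equal $\psi_c$ at the cluster itself.
Wherever all thirty gaps vanish, $\Psi$ is a nonzero force state.
\end{lem}

\begin{pf}
Choose any radii $R_i$, $R_i'$, $\rho_k^\pm$ near $1$, $\lambda$, $\rho$.
Place the $A_i$ in mutual contact, which leaves six parameters of rigid motion.
We seek a centre of inversion $O$, at a prescribed small height above their
plane, and a constant $q$, such that
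\begin{equation}
|A_i-O|^2-R_i^2=q\,R_i/R_i'\qquad(i=1,2,3).
\label{power}
\end{equation}
The original cluster has the solution $O=0$, $q=\lambda/3$. There the Jacobian
with respect to $q$ and the two horizontal coordinates of $O$ has rows
$(-1/\lambda,-2A_i)$. It is nonsingular because the $A_i$ are not collinear, so
the solution persists smoothly.

By Eq.~(\ref{power}), the inversion $x\mapsto O+q(x-O)/|x-O|^2$ maps the sphere
$A_i$ to the sphere of radius $R_i'$ centred at
\[
a_i=O+(R_i'/R_i)(A_i-O).
\]
These images touch one another. Next determine each $b=b_k^\pm$ from
\[
|b-A_i|=\rho_k^\pm+R_i,\qquad |b-A_j|=\rho_k^\pm+R_j,\qquad
|b-O|^2=q+(\rho_k^\pm)^2 .
\]
The original $b$ is a solution, and is nondegenerate because $b-A_i$, $b-A_j$
and $b-O$ are independent. The last equation says that the sphere $b$ is its
own image. Since it touches $A_i$ and $A_j$, it also touches $a_i$ and $a_j$.

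All thirty gaps thus vanish on a family with $12+6+1=19$ parameters. The
parameters can be recovered smoothly from the configuration, using
$O=(R_1a_1-R_1'A_1)/(R_1-R_1')$. The family is therefore a $19$-dimensional
submanifold.

Now pick a contact $c_0$ with $\psi_{c_0}\ne0$. By Lemma~\ref{psi}, the other
$29$ gaps have independent differentials. Their common zero set is a manifold
of dimension $48-29=19$ containing our family, so locally the two coincide.
Hence $g_{c_0}$ vanishes whenever the other gaps do. Using those gaps as part
of a coordinate system, Taylor's formula expresses $g_{c_0}$ as a combination
of them with smooth coefficients. This is Eq.~(\ref{id}), normalized so that
$\Psi_{c_0}=\psi_{c_0}$.

Where all the gaps vanish, differentiating Eq.~(\ref{id}) with respect to the
centres shows that $\Psi$ is a force state. At the original cluster it must be
$\psi$. \qed
\end{pf}

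\section{Two Types of Insert}

The state $\psi$ contains tensions. To matter for cohesionless grains, the
cluster must be held together by external pressure. Let $H=\sqrt{8/3}=1.63299$,
and add unit spheres $D^\pm=\pm H\hat z$, each touching all three $A_i$. We fill
the resulting bipyramid in one of two ways.

The \emph{cluster insert} consists of the $a_i$, the $b_k^\pm$, and two caps
$e^\pm=\pm\zeta\hat z$ of radius $\eta$, where
\[
\eta=\frac{(H-1-h)^2+\xi^2/3-\rho^2}{2(H-1-h+\rho)}=0.22099,\qquad
\zeta=H-1-\eta=0.41200 .
\]
With these values $e^\pm$ touches $D^\pm$ and the three $b_k^\pm$. Its gap to
each $A_i$ is $(4/3+\zeta^2)^{1/2}-1-\eta=0.005$. All other new pairs are
separated by horizontal planes. The insert has $11$ grains, which take part in
$35$ contacts.

Suppose that $D^\pm$ each press on the caps with force $F$. Give the contacts
of types $eb$, $bA$, $ba$, $aa$ the coefficients
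$\omega=\alpha,\beta,\gamma,\mu$ respectively. Balance at $e$, at $b$
(vertically and horizontally), and at $a$ requires
\begin{gather*}
3\alpha(\zeta-h)=F,\qquad 2(\beta+\gamma)h=\alpha(\zeta-h),\\
\beta+\lambda\gamma=\tfrac12\xi(\alpha+2\beta+2\gamma),\qquad
3\lambda\mu=(\xi-4\lambda)\gamma .
\end{gather*}
Writing $\theta=\xi\zeta/(\zeta-h)=0.2917$, we obtain
\begin{equation}
\beta=\frac{\theta-\lambda}{1-\lambda}\,\frac{F}{6h},\qquad
\gamma=\frac{1-\theta}{1-\lambda}\,\frac{F}{6h}.
\label{betagamma}
\end{equation}
All four coefficients are positive, because $\zeta>h$, $\lambda<\theta<1$ and
$\xi>4\lambda$. The insert pushes $A_i$ outward with the force
\begin{equation}
(4-\xi)\beta A_i=\kappa FA_i,\qquad \kappa=1.445 .
\label{kappa}
\end{equation}

\begin{lem}\label{pinned}
If the $A_i$ and $D^\pm$ are held fixed, the cluster insert is rigid. Any
forces on its $35$ contacts that balance on its $11$ grains consist of the
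solution above, for some $F$, plus a multiple of $\psi$.
\end{lem}

\begin{pf}
By Lemma~\ref{psi}, the cluster has $36-29=7$ first-order motions that preserve
its contacts. Fixing the $A_i$ leaves just one. In it all the $a_i$ move by
$\hat z$. Each $b_k^\pm$ can follow, since its four equations have only the
dependence~(\ref{trapezium}), and this motion satisfies it. Each cap then
follows uniquely from its three contacts with the $b_k^\pm$.

Apply virtual work to the forces $\alpha,\beta,\gamma$ at the contacts of the
three $b_k^+$. Their resultants are zero on each $b_k^+$ and $F\hat z$ on $e^+$,
and their total vertical resultant on the $a_i$ is $-6\gamma h$. So $e^+$ rises
by $6\gamma h/F\neq0$, which its contact with $D^+$ forbids. The insert is
therefore rigid, and the balanced forces form a space of dimension
$35-33=2$. \qed
\end{pf}

This already settles the question for finite packings.

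\begin{thm}\label{finite}
For a nonempty open set of radii, there is a packing of $14$ spheres in
$\mathbb R^3$ with $37>3\cdot14-6$ contacts.
\end{thm}

\begin{pf}
Take the cluster together with $e^+$ and $D^+$. There are $30+3+3+1=37$
contacts. Fixing the $A_i$ fixes $D^+$, so the proof of Lemma~\ref{pinned} shows
that only rigid motions preserve all contacts to first order. The $37$ gaps
thus have rank $36$ as functions of the centres, and $\psi$ is their only
dependence. By the implicit function theorem, the $36$ gaps other than
$g_{c_0}$ can be kept at zero for all nearby radii. Equation~(\ref{id}) then
closes the last one. \qed
\end{pf}

An open set contains algebraically independent radii, so the genericity
conjecture \cite{ozkan,dewar} is false.

The second filling is the \emph{wedge insert}. It consists of two spheres
$w^\pm=\pm\frac14H\hat z$ of radius $\frac34H-1$, one in each tetrahedral hole.
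They do not touch each other. Each touches the three $A_i$ and one of $D^\pm$,
and is rigid when these are fixed. A force $F$ from $D^\pm$ requires
$\omega=4F/(3H)$ on the contacts $wA$. The two wedges together then push $A_i$
outward with the force
\begin{equation}
\frac{8F}{3H}A_i=HFA_i .
\label{wedge}
\end{equation}
Since $H>\kappa$, a wedge insert pushes harder than a cluster insert. We shall
use the difference to keep the triangles $A_1A_2A_3$ of the clusters in
compression.

\section{A Network of Force Chains}

Let $v_1=A_2-A_1$ and $v_2=A_3-A_1$, and let
$\Gamma=\mathbb Zv_1+\mathbb Zv_2$. Our host is the hexagonal close packing of
unit spheres, with layers
\[
A_1+\Gamma+2lH\hat z\quad\mbox{and}\quad\Gamma+(2l+1)H\hat z\qquad
(l\in\mathbb Z).
\]
A copy of the bipyramid is centred at each \emph{site}
$2mv_1+2nv_2+2lH\hat z$. Fix an integer $K\ge2$ and take $m,n,l$ modulo $K$.
Put a cluster insert at each site where $m,n,l$ are all nonzero, and a wedge
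insert at every other site. There are eight host grains per site, so the cell
holds
\[
N=10K^3+9(K-1)^3\le19K^3
\]
grains. Each insert lies within distance $H-1$ of its site. Host centres
outside its bipyramid are at distance at least $4/\sqrt3>H$, so they do not
touch it, and different inserts are disjoint. We call this the
\emph{reference packing}.

The reference packing is jammed. Indeed, suppose $\Delta_cu\ge0$ at all
contacts. Equal forces on the host contacts are in balance, so $\Delta_cu=0$ on
these. The host contacts are the edges of a tiling by tetrahedra and octahedra.
Convex polyhedra with triangular faces are infinitesimally rigid \cite{gluck},
and adjacent tiles share a triangle. So $u$ is one infinitesimal rigid motion
on the whole host and, being periodic, a translation. Subtract this translation. The
positive forces found for each insert now give $\Delta_cu=0$ on its contacts,
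and its rigidity gives $u=0$.

The radii of this packing are very special, and it has many redundant contacts.
We next pick out the ones that should survive when the radii are changed. Call
a host grain a \emph{spectator} if it is not an $A_i$ or a $D^\pm$ of any site.
In each layer the grains of type $A$ form a kagome pattern. Every edge $A_iA_j$
of a site is continued at both ends by a contact with a neighbouring site,
which we call a \emph{link}. Edges and links alternate along straight lines.
Each $D$ is shared by two sites in a vertical column, and its other host
neighbours are spectators.

Let $T$ consist of all the contacts of inserted grains, all the links, and the
edges $A_iA_j$ at cluster sites. The contacts outside $T$ are those of
spectators, those of type $DA$, and the edges $A_iA_j$ at wedge sites.

\begin{lem}\label{network}
There is a force state $f^0$ that is positive on $T$ and zero elsewhere. Every
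force state supported on $T$ has the form
\begin{equation}
f=Ff^0+\sum_xt_x\,\psi^x ,
\label{states}
\end{equation}
where $x$ runs over the cluster sites and $\psi^x$ is the copy of $\psi$ at $x$.
\end{lem}

\begin{pf}
At each site the forces from $D^+$ and $D^-$ are equal. At a cluster site this
follows from Lemma~\ref{pinned}, and at a wedge site from vertical balance at
$A_i$. Each $D$ has just two contacts in $T$, which are collinear. So there is
a single force $F$ along each column.

Let $\tau$ be the coefficient $\omega$ on an edge $A_iA_j$, and $\phi$ that on
either link continuing it. Use $3A_i=(A_i-A_j)+(A_i-A_k)$ in
Eqs.~(\ref{kappa}) and (\ref{wedge}), and recall that $\psi$ exerts no net force
on $A_i$. Balance at the grains of type $A$ becomes
\[
\phi=\tau+\kappa F/3\quad\mbox{(cluster site)},\qquad
\phi=HF/3\quad\mbox{(wedge site)} .
\]
In particular $\phi$ is constant along each line.

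The layer $l=0$ contains only wedge sites, so its links force all columns to
have the same $F$. In any layer, each line passes through a site with $m=0$ or
$n=0$, which is a wedge site. Hence $\phi=HF/3$ everywhere, and
$\tau=(H-\kappa)F/3$ at the cluster sites. By Lemma~\ref{pinned}, only the
multiples of the $\psi^x$ remain free. Conversely, these values balance every
grain. Taking $F=1$ and $t_x=0$ gives $f^0$, which is positive on $T$ because
$H>\kappa$. \qed
\end{pf}

\begin{lem}\label{opening}
There is a variation $(u^*,r^*)$ of the centres and radii, at fixed cell, whose
first-order gap changes $\chi_c$ are zero on $T$ and positive at all other
contacts.
\end{lem}

\begin{pf}
Leave the twelve grains of every cluster unchanged. Shrink all the other host
grains at unit rate. At each wedge site, move $A_i$ outward with velocity
$A_i$, measured from the site. Keep the remaining host centres fixed.

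The unit vector along a link at $A_i$ is $(A_i-A_j)/2$, and
$A_i\cdot(A_i-A_j)/2=1$. So the motion cancels the shrinkage, and links stay
closed. Edges at wedge sites open at rate $4$. Contacts of type $DA$ open at
rate at least $1$. Spectator contacts open at rate at least $2-2/\sqrt3$.

Finally, each cap or wedge has four contacts, whose normals span space and have
a strictly positive linear relation. The normals are therefore affinely
independent. We can choose the three velocity components and the change of
radius so as to keep all four contacts closed. \qed
\end{pf}

\section{Polydispersity and Hyperstatic Skeletons}

We now let every radius and every entry of the cell vary independently, and
allow the packing to jam again.

\begin{thm}\label{hyper}
For each $K\ge2$ there is a nonempty open set of pairs $(r,L)$, for
$N=10K^3+9(K-1)^3$ spheres in three dimensions, with the following property.
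Each pair admits a packing with radii proportional to $r$, in which the $N'$
grains that have contacts are jammed. All $M$ contacts carry compression in one
force state, and
\begin{equation}
M\ge 3N'-2+(K-1)^3 .
\label{excess}
\end{equation}
\end{thm}

\begin{pf}
Let $(p^0,r^0,L^0)$ be the reference packing. We show that, for small enough
$\epsilon>0$, we may take the open set
\begin{equation}
|r-r^0-\epsilon r^*|<\epsilon^2,\qquad |L-L^0|<\epsilon^2 .
\label{open}
\end{equation}
All constants below may depend on $K$, but not on $\epsilon$ or on the pair
chosen in this set. The use of a nearby maximum of density follows
Refs.~\cite{cgsy,connelly}. Our task is to control which contacts it keeps.

\emph{The densest nearby packings.}
Write the centres as $p^0+\epsilon u^*+y$, with $y_1=0$, and the scale as
$s=1+\sigma$. Restrict to $|y|,|\sigma|\le\delta$ for a small fixed $\delta$,
so that only reference contacts can be closed. Their gaps are
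\begin{equation}
g_c=\epsilon\chi_c+\Delta_cy-\sigma|\ell_c|+O(\epsilon^2+|y|^2+\sigma^2),
\label{expand}
\end{equation}
with $\Delta_c$ and $\ell_c$ evaluated in the reference packing. The choice
$y=0$, $\sigma=-C\epsilon^2$ is a packing for large enough $C$. By compactness,
some packing in this region maximizes $\sigma$, and it has
$\sigma\ge-C\epsilon^2$.

Since the reference packing is jammed, there is a $\nu>0$ such that
$\min_c\Delta_cy\le-\nu|y|$ for all $y$. Apply Eq.~(\ref{expand}) to the
minimizing contact. With the lower bound on $\sigma$, it gives
\[
|y|+|\sigma|\le C'(\epsilon+|y|^2+\sigma^2).
\]
For small $\delta$ we conclude that $|y|+|\sigma|=O(\epsilon)$. In particular
every maximizer is interior to the region. Multiplying Eq.~(\ref{expand}) by
$f_c^0$ and summing now gives $\sigma=O(\epsilon^2)$.

Among the maximizers choose one with the fewest contacts. It has at least one,
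since otherwise $\sigma$ could increase. Suppose a displacement $u$ reduces
none of its contact gaps at first order. By Eq.~(\ref{convex}), a short motion
along $u$ gives another maximizer, and opens every contact whose two grains
move differently. By our choice there is no such contact. So $u$ is constant on
each component of the contact network, and each component is jammed.

Stiemke's lemma states that a linear subspace containing no nonzero nonnegative
vector is orthogonal to some strictly positive vector. Applied to the vectors
of gap changes, it provides a force state that is positive at every contact of
our maximizer.

\emph{The load is carried by $T$.}
Let $f$ be any nonnegative force state of this maximizer, normalized by
$\sum f_c=1$ and extended by zero to the open reference contacts. Then
$\sum f_cg_c=0$. The contact normals differ from their reference values by
$O(\epsilon)$, so force balance gives $\sum f_c\Delta_cy=O(\epsilon^2)$.
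Equation~(\ref{expand}) now yields
\[
\sum_cf_c\chi_c=O(\epsilon).
\]
By Lemma~\ref{opening}, any limit of such states as $\epsilon\to0$ is supported
on $T$. It is a nonzero, nonnegative force state of the reference packing, and
so has the form~(\ref{states}). Moreover $F>0$. This is because $F$ is itself
one of the contact forces, while $F=0$ would leave only multiples of the
$\psi^x$, which take both signs.

Hence, for small $\epsilon$, every such $f$ is positive at all the contacts
between inserts and grains of type $D$. Each component of the contact network
has a nonnegative force state of its own, so each contains these contacts.
There is therefore only one component.

\emph{No cluster loses a contact.}
Suppose that, along some sequence $\epsilon\to0$, a cluster $x$ has an open
contact. Pass to a subsequence on which its set $J$ of open contacts is fixed
and $f$ converges. For $c\in J$ the limiting force is zero:
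\[
Ff_c^0+t_x\psi_c^x=0 .
\]
As $Ff_c^0>0$, the numbers $\psi_c^x$ with $c\in J$ are nonzero and all have
the same sign. For small $\epsilon$ the same is true of the coefficients
$\Psi_c$ in Lemma~\ref{identity}. But then $\sum_c\Psi_cg_c$ is a nonempty sum
of nonzero terms of one sign, contradicting Eq.~(\ref{id}).

All $(K-1)^3$ clusters thus keep their thirty contacts, and by
Lemma~\ref{identity} each has a force state confined to itself. These states
have disjoint supports. They are independent of the positive state, which is
nonzero outside the clusters. Therefore $M-3(N'-1)\ge(K-1)^3+1$, which is
Eq.~(\ref{excess}). \qed
\end{pf}

The set~(\ref{open}) contains pairs whose radii and cell entries are
algebraically independent. Discarding the grains without contacts, we obtain
jammed packings that are generic in the sense of Ref.~\cite{cgsy} and are not
isostatic. The smallest case, $K=2$, uses at most $89$ spheres. For $K\ge3$ the
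mean coordination of the skeleton obeys
\[
z=\frac{2M}{N'}\ge6+\frac{2[(K-1)^3-2]}{19K^3}\ \longrightarrow\
6+\frac2{19}\qquad(K\to\infty).
\]
The failure of isostaticity is therefore extensive. It is not due to the global
self-stresses of a periodic system, which Moukarzel set aside
\cite{moukarzel}, since each extra state lives on twelve grains. Nor is it
confined to weak contacts, since these states lie within the network $T$ that
carries the load. Yet almost every pair in the set~(\ref{open}) also satisfies
Theorem~\ref{fragile}. These packings are hyperstatic and fragile at once.

\section{Conclusions}

For rigid frictionless spheres jammed in a prescribed cell, the fragility
proposed in Ref.~\cite{cwbc} holds in almost every cell and in every
dimension. A packing supports one direction of stress, and yields by a finite
amount to any other. The usual explanation through isostaticity is valid for
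disks \cite{cgsy,cgt} but not, in general, for spheres. What generic radii and
cells guarantee is that the stress tensor and the load on each grain are unique
up to scale. The individual contact forces need not be.

These results have limits. Our hyperstatic packings occupy a small open set of
radii, and we have not shown that ordinary preparation methods find them. They
are consistent with the value $z\simeq6$ reported for random packings
\cite{ts}, but they show that any proof of that value must use more than the
genericity of the radii. We have not constructed jammed counterexamples for
$d>3$, treated friction, or estimated how the strain needed to lock a packing
depends on $N$. It would be interesting to know how large $z$ can be for
generic radii, and whether inversion is the only source of hidden force states.

\end{document}
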